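\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tail}{\bar\nu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[An Entropy Law for Distinct Fringe Subtrees]{An Entropy Law for Distinct Fringe Subtrees modulo Arbitrary Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal DAG of a random tree when fringe subtrees are merged according to an arbitrary congruence, that is, whenever they have the same value in a given algebra. Disjoint subtrees need not be independent. We show that every congruence has an entropy $h$ with respect to every ergodic fringe distribution. Under three conditions on the random tree, none of which involves the congruence, the DAG consists essentially of those fringe subtrees that have more than $(\log n)/h$ leaves and differ in value from all their own subtrees. For random binary search trees the DAG has $(2h+o(1))n/\log n$ nodes, whatever the congruence. We obtain corresponding formulas for all $\beta$-splitting trees, and the order $n/(\log n)^{3/8}$ for the planar uniform spanning tree.
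\end{abstract}

\maketitle

\section{Introduction}

A node of a rooted tree and all nodes below it form a \emph{fringe subtree}. Storing each fringe subtree only once turns the tree into its minimal directed acyclic graph (DAG). For expressions this is common subexpression elimination, and it is also the basis of a universal code for trees \cite{ZYK}. The size of the DAG is the number of distinct fringe subtrees. The basic question is how large this number is for a random tree with $n$ leaves.

Flajolet, Sipala and Steyaert \cite{FSS} found the answer $(2\sqrt{2/\pi}+o(1))\,n/\sqrt{\log n}$ for uniformly random binary trees, where $\log$ is the binary logarithm. For binary search trees the order is $n/\log n$ \cite{Devroye,FGM}, and Wagner \cite{Wagner} determined the constant. Seelbach Benkner, Lohrey and Wagner \cite{SLW} proved upper and lower bounds for several classes of leaf-centric tree sources. They asked about critical $\beta$-splitting trees, about other types of sources, and about general notions of distinctness. For critical $\beta$-splitting trees, Brandenberger, Chin and Mossel \cite{BCM} have since established the order $n\log\log n/\log n$. For simply generated and increasing trees, Seelbach Benkner and Wagner \cite{SW} treat arbitrary partitions of the trees of each size. They assume two exponential estimates for the partition and obtain bounds that differ by a constant factor.

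These results share two restrictions. First, only trees of equal size are merged. A compiler or a computer algebra system can merge much more, for instance subexpressions that are equal as polynomials, as group elements, or modulo a set of identities. Then an expression may equal one of its own parts, and there is usually no formula for the probability of a value. Second, the proofs use that disjoint subtrees are independent once their sizes are known. This fails for many natural random trees.

We remove both restrictions. Let $F_n$ be the number of classes of a \emph{congruence} that occur among the fringe subtrees of a random tree $T_n$. Call a tree \emph{fresh} if it is not congruent to any of its proper fringe subtrees. Our results are as follows.
\begin{itemize}
\item[(a)] For every ergodic fringe distribution and every congruence, the class of a typical large fringe subtree with $k$ leaves has frequency $2^{-hk+o(k)}$ for a constant $h$ (Theorem~\ref{thm:entropy}).
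\item[(b)] For every \emph{admissible} source and every congruence with $h>0$, the number $F_n$ lies between the numbers of fresh fringe subtrees larger than $(1\pm\eps)(\log n)/h$. The error is of smaller order than the number of all fringe subtrees larger than $\log n$ (Theorem~\ref{thm:main}). Admissibility involves neither independence nor the congruence.
\item[(c)] For leaf-centric and fixed-size ordinal sources, admissibility is a condition on subtree sizes only, and $h$ is the upper entropy rate of the value of $T_n$ (Theorem~\ref{thm:fixed}). All $\beta$-splitting trees are admissible (Theorem~\ref{thm:beta}). For every congruence we obtain, in expectation and in probability,
\begin{align*}
F_n&=(2h+o(1))\,\frac{n}{\log n} &&\text{for binary search trees,}\\
F_n&=\Big(\frac{6\gamma_n h}{\pi^2}+o(1)\Big)\frac{n\ln\ln n}{\log n} &&\text{for critical $\beta$-splitting trees,}\\
F_n&=\big(2\gamma_n\sqrt{h/\pi}+o(1)\big)\frac{n}{\sqrt{\log n}} &&\text{for uniform binary trees.}
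\end{align*}
Here $\gamma_n$ is the proportion of fresh trees among the fringe subtrees larger than $(\log n)/h$. It equals $1$ if congruent trees have equal size.
\item[(d)] The uniform spanning tree of $\mathbb{Z}^2$ is admissible. A box with $n$ vertices contains on average $\Theta(n/(\log n)^{3/8})$ distinct fringe subtrees, up to translation as well as up to isomorphism (Theorem~\ref{thm:ust}).
\end{itemize}
Thus the source and the congruence play separate roles. The source fixes the number of fringe subtrees of each size, and the entropy fixes the size at which repetitions stop. In a binary search tree, for example, a semantic notion of equality shrinks the DAG by an unbounded factor exactly when its entropy is zero.

\medskip

\paragraph{\bf Related work}
We use the fringe distributions of Aldous \cite{Aldous91}. Cutting at logarithmic size is the method of \cite{Devroye,FGM,SLW,SW}, and Wagner \cite{Wagner} showed for binary search trees that the entropy gives the correct cut. For stationary strings, the threshold $(\log n)/h$ goes back to Wyner and Ziv \cite{WZ} and to Ornstein and Weiss \cite{OW}. Our lower bound adapts the idea of \cite{OW} that early repetitions would allow compression below the entropy. Result (a) extends the Shannon theorem for random walks on groups \cite{Derriennic,KV} to arbitrary operations and dependent inputs. For syntactic equality it is close to the Shannon--McMillan--Breiman theorem of Nevo and Pogorzelski \cite{NP}. The measure $q$ in its proof resembles the dominating functions of \cite{ZYK}. The effect of one semantic rule, absorption, on the size of random expressions was analysed in \cite{KNR,KR}.

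\section{Preliminaries}

We write $H$ for Shannon entropy in bits and $x^+=\max\{x,0\}$.

\subsection{Trees and congruences}

Fix a finite alphabet $\Sigma$. Let $\T$ be the set of finite rooted ordered trees with node labels from $\Sigma$ in which no node has exactly one child. The \emph{size} $|t|$ is the number of leaves, so $t$ has fewer than $2|t|$ nodes. Excluding unary nodes costs nothing. An arbitrary tree can be \emph{padded} by giving each inner node an additional leftmost leaf with a reserved label, and its size is then its original number of nodes.

We write $t=\omega(t_1,\dots,t_d)$ if the root has label $\omega$ and its children carry the subtrees $t_1,\dots,t_d$. We let $\chi(t,s)$ be the number of $i$ with $t_i=s$. The fringe subtree at a node $v$ is $t[v]$. Let $N_s(t)$ count the nodes with $t[v]=s$, and let $Y_k(t)$ count those with $|t[v]|>k$.

\begin{defi}
A \emph{congruence} is an equivalence relation $\equiv$ on $\T$ such that $\omega(s_1,\dots,s_d)\equiv\omega(t_1,\dots,t_d)$ whenever $s_i\equiv t_i$ for all $i$. The class of $t$ is $[t]$. We denote by $F(t)$ the number of classes that occur among the fringe subtrees of $t$, and by $Z_k(t)$ the number of nodes $v$ such that $t[v]$ is fresh and $|t[v]|>k$.
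\end{defi}

Equivalently, we interpret the labels as operations on some set and identify trees with the same value. Equality, isomorphism of unordered trees and equality modulo any set of identities are congruences. For $\rho\colon\T\to[0,\infty)$ and $\mathcal{B}\subseteq\T$ we put $\rho(\mathcal{B})=\sum_{t\in\mathcal{B}}\rho(t)$, and we abbreviate $\rho([t])$ to $\rho[t]$.

For an integer $K\ge1$, the \emph{$K$-pieces} of $t$ are its maximal fringe subtrees of size at most $K$. They partition the leaves. In the multiset $\Pc_K(t)$ of $K$-pieces, a tree $s$ with $|s|\le K$ has multiplicity
\begin{equation}\label{eq:mult}
N_s(t)-\sum_{|u|\le K}\chi(u,s)N_u(t).
\end{equation}

\subsection{Fringe laws}

The following notion is that of \cite{Aldous91}, normalized per leaf.

\begin{defi}
A \emph{fringe law} is a function $\nu\colon\T\to[0,\infty)$ such that
\[
\sum_{|t|=1}\nu(t)=1\qquad\text{and}\qquad \nu(s)=\sum_{t}\nu(t)\chi(t,s)\quad\text{for all }s.
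\]
Its \emph{tail} is $\tail(k)=\sum_{|t|>k}\nu(t)$. A \emph{source} is a sequence of random trees $T_n\in\T$ with $|T_n|=n$, where $n$ runs through an infinite set of integers. It \emph{converges} to $\nu$ if $\E N_s(T_n)/n\to\nu(s)$ for all $s$.
\end{defi}

A fringe law describes the ancestors of a typical leaf. Let $S_0,S_1,\dots$ be the Markov chain that starts at a single leaf chosen according to $\nu$ and moves from $s$ to $t$ with probability $\nu(t)\chi(t,s)/\nu(s)$. Then
\begin{equation}\label{eq:path}
\Prob(S_0=s_0,\dots,S_j=s_j)=\nu(s_j)\prod_{i<j}\chi(s_{i+1},s_i).
\end{equation}
The product counts the leaves of $s_j$ whose ancestors carry the subtrees $s_0,\dots,s_j$. Sizes increase strictly along the chain, so we obtain the following fact.
\begin{itemize}
\item[($*$)] The chain visits $t$ with probability $|t|\nu(t)$. Given this event and the subsequent states, the earlier states form the ancestral line of a uniformly random leaf of $t$.
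\end{itemize}
Let $P_K$ be the last state of size at most $K$. The sequences $(P_K)$ and $(S_j)$ run through the same trees, and $|P_K|\to\infty$. For $|s|\le K$, fact ($*$) gives
\begin{equation}\label{eq:PK}
\E\frac{N_s(P_K)}{|P_K|}=\nu(s),\qquad
\frac{\Prob(P_K=s)}{|s|}=\nu(s)-\sum_{|u|\le K}\chi(u,s)\nu(u).
\end{equation}
Summing the first identity over $s$ shows that $\nu(\T)\le2$. By \eqref{eq:mult} and the second identity, a source that converges to $\nu$ satisfies
\begin{equation}\label{eq:pieces}
\lim_{n\to\infty}\frac1n\,\E\sum_{s\in\Pc_K(T_n)}f(s)=\E\frac{f(P_K)}{|P_K|}
\end{equation}
for every $K$ and every function $f$.

\begin{defi}
A fringe law $\nu$ is \emph{ergodic} if $N_s(P_K)/|P_K|\to\nu(s)$ in probability for every $s$, as $K\to\infty$.
\end{defi}

Call $f\colon\T\to[0,\infty)$ \emph{subadditive} if $f(\omega(t_1,\dots,t_d))\le\sum_i f(t_i)$ for $d\ge2$. In this case $f(t)/|t|$ is bounded. We need a version of the subadditive ergodic theorem.

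\begin{lemma}\label{lem:subadd}
If $f$ is subadditive, then $f(P_K)/|P_K|$ converges almost surely and in mean. If $\nu$ is ergodic, the limit is constant.
\end{lemma}

\begin{proof}
Put $M_K=f(P_K)/|P_K|$. For $K\le L$, fact ($*$) yields
\[
\E(M_K\mid P_L,P_{L+1},\dots)=\frac1{|P_L|}\sum_{s\in\Pc_K(P_L)}f(s)\ge M_L .
\]
So $(M_K)$ is a bounded backward submartingale and converges to some $M$. Let $\nu$ be ergodic. By \eqref{eq:mult} and \eqref{eq:PK}, the middle expression tends to $\E M_K$ in probability as $L\to\infty$. Hence $M\le\lim_K\E M_K=\E M$ almost surely, and $M$ is constant.
\end{proof}

Since $|t|-N_s(t)$ is subadditive, $N_s(S_j)/|S_j|$ always converges almost surely.

\section{The Entropy of a Congruence}

\begin{theorem}\label{thm:entropy}
Let $\nu$ be an ergodic fringe law and $\equiv$ a congruence. There is a constant $h\in[0,\infty)$ such that, almost surely,
\[
\lim_{j\to\infty}\frac{-\log\nu[S_j]}{|S_j|}=h .
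\]
\end{theorem}

We call $h$ the \emph{entropy} of the congruence and write $h_0$ for the entropy of equality. The function $-\log\nu[t]$ need not be close to subadditive, so we replace $\nu$ by a larger measure. For $t=\omega(t_1,\dots,t_d)$, including the case $d=0$, define recursively
\[
q(t)=\frac{\nu(t)}4+\frac{2^{-d-2}}{|\Sigma|}\prod_{i=1}^d q(t_i).
\]
Put $J(t)=-\log q[t]$, $J_0(t)=-\log q(t)$ and $c=4+\log|\Sigma|$. Thus $J_0$ is the function $J$ that belongs to equality.

\begin{lemma}\label{lem:q}
We have $q(\T)\le1$. The function $J+c$ is subadditive, and $0\le J(t)\le2c|t|$. For every $x$, at most $2^x$ classes satisfy $J\le x$.
\end{lemma}

\begin{proof}
Suppose that the trees of height less than $r$ have total mass at most $1$. Then those of height at most $r$ have mass at most $\frac12+\frac14+\sum_{d\ge2}2^{-d-2}<1$. By induction $q(\T)\le1$, which also gives $J\ge0$ and the last claim. The class of $t=\omega(t_1,\dots,t_d)$ contains $\omega(s_1,\dots,s_d)$ for all $s_i\in[t_i]$. For $d\ge2$ it follows that
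\[
J(t)\le\sum_iJ(t_i)+d+2+\log|\Sigma|\le\sum_iJ(t_i)+c(d-1).
\]
Finally, $J\le c$ on single leaves, so $J(t)+c\le2c|t|$.
\end{proof}

The next lemma is a form of Barron's lemma \cite{Barron}.

\begin{lemma}\label{lem:barron}
If $\rho(\T)\le1$, then almost surely $\rho[S_j]<|S_j|^3\nu[S_j]$ for all large $j$.
\end{lemma}

\begin{proof}
The classes with $\nu[t]\le k^{-3}\rho[t]$ have total $\nu$-mass at most $k^{-3}$. By ($*$), the chain visits a tree of size $k$ in one of them with probability at most $k^{-2}$. Now apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Lemmas~\ref{lem:subadd} and~\ref{lem:q} there is a constant $h$ with
\begin{equation}\label{eq:J}
J(P_K)/|P_K|\to h\qquad\text{almost surely and in mean.}
\end{equation}
The definition of $q$ and Lemma~\ref{lem:barron} give $\frac14\nu[S_j]\le q[S_j]<|S_j|^3\nu[S_j]$ for all large $j$. The theorem follows.
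\end{proof}

Together with Lemma~\ref{lem:barron} and Fatou's lemma, the theorem shows that every $\rho$ with $\rho(\T)\le1$ satisfies
\begin{equation}\label{eq:fatou}
h\le\liminf_{K\to\infty}\E\Big(\frac{-\log\rho[P_K]}{|P_K|}\,;\ |P_K|>1\Big).
\end{equation}

\section{The Number of Distinct Fringe Subtrees}

Given a source and a congruence, we write $F_n=F(T_n)$, $Y_{n,k}=Y_k(T_n)$ and $Z_{n,k}=Z_k(T_n)$.

\begin{defi}[admissible sources]
A source is \emph{admissible} if it converges to an ergodic fringe law $\nu$ and the following conditions hold.
\begin{itemize}
\item[(A1)] For every $a>0$ and $k=a\log n$,
\[
\sum_{|t|>k}\big|\E N_t(T_n)/n-\nu(t)\big|=o(\tail(k)).
\]
\item[(A2)] $\liminf_n H(T_n)/n\ge h_0$.
\item[(A3)] As $k\to\infty$, we have $\tail(k)=\Oh(\tail(2k))$ and
\[
\sum_t\nu(t)\,Y_k(t)/|t|=\Oh(\tail(k)^2).
\]
\end{itemize}
\end{defi}

Condition (A1) says that $\nu$ still describes $T_n$ at logarithmic sizes. The reverse of (A2) always holds (Lemma~\ref{lem:coding}), so (A2) excludes redundancy that is invisible locally, such as two identical halves. The last part of (A3) says that large subtrees are not much denser inside a large subtree than elsewhere. We put
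\[
R_n=n\,\tail(\log n).
\]
By (A1) and (A3), $\E Y_{n,a\log n}=\Theta(R_n)$ for every $a>0$, and $R_n\ge n/(\log n)^{\Oh(1)}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider an admissible source and a congruence with entropy $h$.
\begin{itemize}
\item[(i)] If $a>0$ and $ah<1$, then $\E\,(F_n-Z_{n,a\log n})^+=o(R_n)$.
\item[(ii)] If $bh>1$, then $\E\,(Z_{n,b\log n}-F_n)^+=o(R_n)$.
\end{itemize}
\end{theorem}

The proof needs two lemmas. Theorem~\ref{thm:entropy} concerns the ancestors of a typical \emph{leaf}, whereas $F_n$ counts large \emph{subtrees}. The first lemma connects the two.

Call a tree $t$ \emph{$(k,M)$-sparse} if $|t|>k$ and $Y_k(t)\le M\tail(k)|t|$. By (A3) and Markov's inequality, there is a constant $C$ such that for all $M>0$ and all large $k$,
\begin{equation}\label{eq:dense}
\nu(\{t: |t|>k,\ t\text{ is not $(k,M)$-sparse}\})\le C\,\tail(k)/M .
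\end{equation}
Let $W$ be a set of nodes of a tree $t$ whose fringe subtrees are all $(k,M)$-sparse. Let $W^{\max}$ consist of the nodes of $W$ that have no proper ancestor in $W$. Then
\begin{equation}\label{eq:cover}
|W|\le\sum_{v\in W^{\max}}Y_k(t[v])\le M\tail(k)\sum_{v\in W^{\max}}|t[v]| .
\end{equation}

\begin{lemma}\label{lem:transfer}
Assume {\rm(A3)}. If the chain almost surely visits $\mathcal{B}\subseteq\T$ only finitely often, then $\nu(\{t\in\mathcal{B}:|t|>k\})=o(\tail(k))$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}'$ be the set of $(k,M)$-sparse trees in $\mathcal{B}$. Apply \eqref{eq:cover} to the nodes of $P_K$ whose subtree lies in $\mathcal{B}'$, divide by $|P_K|$ and take expectations. By \eqref{eq:PK} and ($*$),
\[
\nu(\{t\in\mathcal{B}':|t|\le K\})\le M\tail(k)\,\Prob(S_j\in\mathcal{B}\text{ and }|S_j|>k\text{ for some }j).
\]
The probability on the right does not depend on $K$ and tends to $0$ as $k\to\infty$. Add \eqref{eq:dense} and let $M\to\infty$.
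\end{proof}

A \emph{left twin} of a node $v$ is a node $u$ with $t[u]\equiv t[v]$ such that all leaves of $t[u]$ lie to the left of all leaves of $t[v]$. The second lemma shows that left twins shorten the description of $T_n$. Note that it compares the entropy of the tree itself with the information $J$ contained in the values.

\begin{lemma}\label{lem:coding}
Let $(T_n)$ converge to an ergodic fringe law, and let $k_n\to\infty$. Let $V_n$ be a possibly empty set of nodes, determined by $T_n$, whose fringe subtrees are disjoint and larger than $k_n$. If every node in $V_n$ has a left twin, then
\[
H(T_n)+\E\sum_{v\in V_n}\big(J(T_n[v])-\log 2n\big)\le h_0n+o(n).
\]
\end{lemma}

\begin{proof}
Consider the recursive random procedure that builds a tree by taking one of the following steps.
\begin{enumerate}
\item With probability $1/4$, output a tree drawn from $q$.
\item With probability $1/4$, choose $i\in\{1,\dots,2n\}$ uniformly. Take the $i$-th of all fringe subtrees completed so far, in postorder, and output a tree drawn from $q$ conditioned on its class.
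\item For each $\omega\in\Sigma$ and $d\ge2$, with probability $2^{-d}/|\Sigma|$, create a node with label $\omega$ and build its $d$ subtrees recursively from left to right.
\end{enumerate}
The procedure aborts if $i$ is too large, and with probability $1-q(\T)$ in step (1). Let $Q(t)$ be the probability that it terminates with $t$. Since $Q(\T)\le1$, Gibbs' inequality gives $H(T_n)\le\E(-\log Q(T_n))$.

Fix $K$ and let $k_n\ge K$. Let $U$ consist of $V_n$ and the roots of those $K$-pieces that do not lie below a node of $V_n$. The subtrees at $U$ partition the leaves. One way to produce $T_n$ is to use step (2) at $V_n$, step (1) at $U\setminus V_n$, and step (3) at the proper ancestors of $U$. This is possible because a left twin of $v$ is complete when $v$ is reached.

We add up the negative logarithms of the probabilities of these steps. Step (1) costs $2+J_0$, and step (2) costs $2+\log2n+J_0-J$, both evaluated at the subtree produced. The steps of type (3) cost $\sum(d+\log|\Sigma|)\le c\sum(d-1)\le c|U|$ in total. Therefore
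\begin{align*}
-\log Q(T_n)+\sum_{v\in V_n}\big(J(T_n[v])-\log2n\big)
&\le\sum_{u\in U}\big(J_0(T_n[u])+c+2\big)\\
&\le\sum_{s\in\Pc_K(T_n)}\big(J_0(s)+c+2\big),
\end{align*}
where the last inequality uses that $J_0+c$ is subadditive. Take expectations and divide by $n$. By \eqref{eq:pieces}, the right-hand side tends to $\E((J_0(P_K)+c+2)/|P_K|)$. By \eqref{eq:J}, this tends to $h_0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Choose $h'$ with $h<h'<1/a$. At most $n^{ah'}=o(R_n)$ classes satisfy $J\le ah'\log n$. From every other class that occurs in $T_n$, pick a smallest fringe subtree $t$. It is fresh, so it is counted by $Z_{n,a\log n}$ unless $|t|\le a\log n$. In the latter case $J(t)>h'|t|$, and Lemma~\ref{lem:q} gives $|t|>\delta\log n$ with $\delta=ah'/(2c)$. By \eqref{eq:J}, the chain visits $\{t:J(t)>h'|t|\}$ only finitely often. By Lemma~\ref{lem:transfer} and (A1), the expected number of such subtrees larger than $\delta\log n$ is $o(R_n)$.

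(ii) Put $k=b\log n$. Consider the nodes that have a fresh subtree and no left twin. Their subtrees are pairwise incongruent: of two nested congruent subtrees the larger is not fresh, and of two disjoint ones the right one has a left twin. So it suffices to show that the expected number of nodes $v$ with $|T_n[v]|>k$ that have a left twin is $o(R_n)$.

Choose $h'$ with $1/b<h'<h$, and fix $M$. Let $W$ be the set of nodes that have a left twin and whose subtree $t$ is $(k,M)$-sparse and satisfies $J(t)\ge h'|t|$. With $\eta=(h'-1/b)/2>0$, these subtrees satisfy
\[
J(t)-\log2n\ge(h'-1/b)|t|-1\ge\eta|t|
\]
for large $n$. Lemma~\ref{lem:coding} with $V_n=W^{\max}$ and condition (A2) now give
\[
\E\sum_{v\in W^{\max}}|T_n[v]|=o(n).
\]
Hence $\E|W|=o(R_n)$ by \eqref{eq:cover}. Every remaining node to be counted has a subtree $t$ with $|t|>k$ that is not $(k,M)$-sparse or satisfies $J(t)<h'|t|$. By \eqref{eq:dense}, \eqref{eq:J}, Lemma~\ref{lem:transfer} and (A1), the expected number of these nodes is at most $(C/M+o(1))\,n\tail(k)$. Since $M$ is arbitrary, the proof is complete.
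\end{proof}

For $h>0$ we define
\[
\gamma_n=\frac{\nu(\{t: |t|>(\log n)/h,\ t\text{ is fresh}\})}{\tail((\log n)/h)},
\]
and for $h=0$ we put $\gamma_n=1$.

\begin{cor}\label{cor:regvar}
Consider an admissible source whose tail $\tail$ is regularly varying with index $-\alpha<0$. For every congruence,
\[
\E F_n=(\gamma_nh^\alpha+o(1))\,R_n .
\]
If $h>0$, then moreover $\E|F_n-Z_{n,(\log n)/h}|=o(R_n)$.
\end{cor}

\begin{proof}
Let $h>0$ and $a<1/h<b$. By (A1),
\[
\E(Z_{n,a\log n}-Z_{n,b\log n})\le(a^{-\alpha}-b^{-\alpha}+o(1))R_n .
\]
Letting $a,b\to1/h$ in Theorem~\ref{thm:main} gives the second claim, and the first follows from it by (A1). If $h=0$, part (i) of the theorem gives $\E F_n\le(a^{-\alpha}+o(1))R_n$ for every $a>0$.
\end{proof}

If congruent trees have equal size, then all trees are fresh and $\gamma_n=1$. For balanced sources no such assumption is needed. Call $\nu$ \emph{balanced} if for every $\delta>0$ there is an $\eps>0$ such that, for all large $k$, the trees $t$ with $|t|>k$ that have a proper fringe subtree larger than $(1-\eps)|t|$ have mass at most $\delta\tail(k)$.

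\begin{lemma}\label{lem:fresh}
If $\nu$ is ergodic and balanced and satisfies {\rm(A3)}, then $\gamma_n\to1$ for every congruence.
\end{lemma}

\begin{proof}
We may assume $h>0$. Fix $\eps>0$. By Lemma~\ref{lem:transfer}, it suffices to show that almost surely, for large $j$, no fringe subtree $u$ of $S_j$ with $|u|\le(1-\eps)|S_j|$ is congruent to $S_j$.

Let $\eta>0$. Call $u$ \emph{heavy} if $|u|>L$ and $J(u)>(h+\eta)|u|$. By \eqref{eq:J} we can choose $L$ so that the chain visits a heavy tree with probability less than $\eta$. Let $f(t)$ count the leaves of $t$ that lie in no heavy fringe subtree of $t$. This function is subadditive. By Lemma~\ref{lem:subadd} and ($*$), $f(S_j)/|S_j|$ converges to a constant larger than $1-\eta$. So for large $j$ all heavy fringe subtrees of $S_j$ have size at most $\eta|S_j|$. By Lemma~\ref{lem:q}, every fringe subtree $u$ of $S_j$ then satisfies
\[
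J(u)\le(h+\eta)|u|+2c\eta|S_j|+2cL .
\]
Take $\eta<\eps h/(1+2c)$. For $|u|\le(1-\eps)|S_j|$ and large $j$, the bound is less than $J(S_j)=(h+o(1))|S_j|$. Hence $u\not\equiv S_j$.
\end{proof}

\section{Sources with Independent Subtrees}

\subsection{Fixed-size sources}

\begin{defi}[fixed-size sources]
A source $(T_n)_{n\ge1}$ is a \emph{fixed-size source} if it has the following property. Given the label of the root, the sizes of the subtrees at its children, and the labels of the children that are leaves, the remaining subtrees are independent, and one of size $j$ is distributed as $T_j$.
\end{defi}

This includes the leaf-centric sources of \cite{KYS,SLW,ZYK}, with or without independent random labels. After padding it also includes the fixed-size ordinal sources of \cite{MNSW}. By iteration, the $K$-pieces of size at least $2$ are independent copies of the corresponding $T_j$, given their sizes and the rest of the tree. Let $x_{n,j}$ be the expected number of fringe subtrees of size $j$ in $T_n$. Then $\E N_t(T_n)=x_{n,j}\Prob(T_j=t)$ for $|t|=j\ge2$.

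\begin{theorem}\label{thm:fixed}
Let $(T_n)$ be a fixed-size source that converges to a fringe law $\nu$, and put $\nu_j=\nu(\{t:|t|=j\})$. Then $\nu$ is ergodic, {\rm(A2)} holds, and every congruence has entropy
\[
h=\limsup_{n\to\infty}\frac{H([T_n])}{n}.
\]
The source is admissible if in addition $\tail(k)=\Oh(\tail(2k))$ and
\begin{gather}
\E Y_{m,k}=\Oh(m\,\tail(k))\quad\text{uniformly in $m$ and $k\ge1$},\label{eq:B1}\\
\sum_{j>k}|x_{n,j}/n-\nu_j|=o(\tail(k))\quad\text{for }k=\Theta(\log n).\label{eq:B2}
\end{gather}
\end{theorem}

\begin{proof}
By \eqref{eq:pieces}, given $|P_K|=j\ge2$, the tree $P_K$ is distributed as $T_j$. For ergodicity it therefore suffices to show that $N_s(T_n)/n\to\nu(s)$ in probability. Put $e(1)=1$ and $e(j)=|\E N_s(T_j)/j-\nu(s)|$ for $j\ge2$. Fix $L\ge|s|$. Condition on the sizes $j_i$ of the $L$-pieces and on everything outside the pieces of size at least $2$. Then $N_s(T_n)$ is a sum of independent variables. Its variance is at most $Ln$, and its mean is within $\sum_ij_ie(j_i)$ of $n\nu(s)$. By \eqref{eq:pieces},
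\[
\limsup_{n\to\infty}\E|N_s(T_n)/n-\nu(s)|\le\E\,e(|P_L|),
\]
and this tends to $0$ as $L\to\infty$.

Write $H_j=H([T_j])$. Gibbs' inequality and subadditivity give
\[
H_n\le\E J(T_n)\le\E\sum_{s\in\Pc_K(T_n)}(J(s)+c).
\]
So $\limsup H_n/n\le h$ by \eqref{eq:pieces} and \eqref{eq:J}. Conversely, put $\rho(t)=\Prob(T_j=t)/(j(j-1))$ for $|t|=j\ge2$. Given $|P_K|=j$, the mean of $-\log\rho[P_K]$ is at most $H_j+2\log j$. Hence \eqref{eq:fatou} yields
\begin{equation}\label{eq:hlow}
h\le\liminf_{K\to\infty}\E\big(H_{|P_K|}/|P_K|\,;\ |P_K|>1\big)\le\limsup_{n\to\infty}H_n/n .
\end{equation}

Now take equality as the congruence. Conditioning as above shows that $H(T_n)$ is at least the expected sum of $H_{|s|}$ over the $K$-pieces $s$ with $|s|>1$. Thus (A2) follows from \eqref{eq:pieces} and the first inequality in \eqref{eq:hlow}. Finally, \eqref{eq:B2} gives (A1), and \eqref{eq:B1} gives
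\[
\sum_t\nu(t)\frac{Y_k(t)}{|t|}=\sum_{m>k}\nu_m\frac{\E Y_{m,k}}{m}=\Oh(\tail(k)^2).\qedhere
\]
\end{proof}

\subsection{Beta-splitting trees}

Let $\beta>-2$. On $(0,1)$ define the measure $\Lambda(\mathrm{d}x)=x^{\beta+1}(1-x)^\beta\,\mathrm{d}x$, and put
\[
\lambda_n=\int(1-x^{n-1})\,\Lambda(\mathrm{d}x),\qquad \mu=\int\ln(1/x)\,\Lambda(\mathrm{d}x).
\]
The $\beta$-splitting tree \cite{Aldous96} is the leaf-centric source in which a tree of size $n$ has a left subtree of size $i\in\{1,\dots,n-1\}$ with probability
\[
\sigma_\beta(i,n-i)=\frac1{2\lambda_n}\binom ni\int_0^1x^{i+\beta}(1-x)^{n-i+\beta}\,\mathrm{d}x .
\]
The values $\beta=0$, $-1$ and $-3/2$ give binary search trees, critical $\beta$-splitting trees and uniform binary trees. We label the nodes independently, using one distribution for leaves and another for inner nodes. Below, $\psi$ is the digamma function.

\begin{theorem}\label{thm:beta}
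For every $\beta>-2$ this source is admissible, and
\[
\tail(k)\sim
\begin{cases}
\big(\psi(2\beta+3)-\psi(\beta+2)\big)^{-1}k^{-1}&\text{if }\beta>-1,\\[2pt]
6\pi^{-2}\,k^{-1}\ln k&\text{if }\beta=-1,\\[2pt]
|\Gamma(\beta+1)|\,\mu^{-1}(\beta+2)^{-1}k^{-\beta-2}&\text{if }\beta<-1.
\end{cases}
\]
Put $\alpha=\min\{1,\beta+2\}$. For every congruence, with $h=\limsup H([T_n])/n$,
\[
\E\,\Big|\frac{F_n}{n\,\tail(\log n)}-\gamma_nh^\alpha\Big|\to0 .
\]
If $\beta>-1$, then $\gamma_n\to1$.
\end{theorem}

We first estimate $x_{n,j}$ uniformly. The representation by a subordinator in the next proof comes from \cite{GP}. For $\beta=-1$ it was used in \cite{AJ,Iksanov}.

\begin{lemma}\label{lem:renewal}
Let $\nu_j=\lambda_j/(\mu j(j-1))$ for $j\ge2$. There is a bounded function $g$ with $g(z)\to0$ as $z\to\infty$ such that, for all integers $n,\ell\ge1$,
\[
\sum_{\ell<j\le2\ell}|x_{n,j}/n-\nu_j|\le g(n/\ell)\sum_{\ell<j\le2\ell}\nu_j .
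\]
\end{lemma}

\begin{proof}
Follow the path from the root of $T_n$ to a uniformly random leaf. The sizes along this path form a Markov chain that visits $j$ with probability $jx_{n,j}/n$. It moves from $m$ to $i<m$ with probability
\[
\frac{2i}m\,\sigma_\beta(i,m-i)=\frac1{\lambda_m}\binom{m-1}{i-1}\int x^{i-1}(1-x)^{m-i}\,\Lambda(\mathrm{d}x).
\]
Let $(\xi_s)$ be the subordinator without drift whose L\'evy measure is the image of $\Lambda$ under $x\mapsto\ln(1/x)$. Take $n-1$ independent standard exponential variables, independent of $\xi$, and let $B(y)$ be one plus the number of those that exceed $y$. By lack of memory, $B(\xi_s)$ is a continuous-time chain that leaves $m$ at rate $\lambda_m$ and has the jump probabilities above. With $U(\mathrm{d}y)=\int_0^\infty\Prob(\xi_s\in\mathrm{d}y)\,\mathrm{d}s$ we obtain, for $2\le j\le n$,
\[
\frac{x_{n,j}}n=\frac{\lambda_j}j\int\Prob(B(y)=j)\,U(\mathrm{d}y).
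\]
A beta integral gives $\int_0^\infty\Prob(B(y)=j)\,\mathrm{d}y=1/(j-1)$. So replacing $U(\mathrm{d}y)$ by $\mathrm{d}y/\mu$ turns the right-hand side into $\nu_j$.

We have $U=\sum_{i\ge1}\kappa^{*i}$, where $\kappa$ is the law of $\xi$ at an independent standard exponential time. This law has mean $\mu<\infty$ and an absolutely continuous component. By Stone's theorem \cite{Stone}, $U$ is therefore the sum of a finite measure and a measure with a bounded density that tends to $1/\mu$. Let $D$ be the total variation measure of $U(\mathrm{d}y)-\mathrm{d}y/\mu$ on $[0,\infty)$. Then $D([y,y+1])$ is bounded and tends to $0$.

Since $\E(B(y)-1)\le ne^{-y}$ and $\E(1/B(y))\le e^y/n$, Markov's inequality gives
\[
\Prob(\ell<B(y)\le2\ell)\le2e^{-|y-\ln(n/\ell)|}.
\]
Moreover, $\lambda_j$ is increasing and $\lambda_{2\ell}\le2\lambda_{\ell+1}$. Hence
\[
\max_{\ell<j\le2\ell}\frac{\lambda_j}j\le\frac{2\lambda_{\ell+1}}\ell\le4\mu\sum_{\ell<j\le2\ell}\nu_j .
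\]
The lemma follows with $g(z)=8\mu\int e^{-|y-\ln z|}D(\mathrm{d}y)+\mathbf{1}_{\{z<2\}}$. The indicator accounts for the terms with $j>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Put $\nu_1=1$ and $\nu(t)=\nu_{|t|}\Prob(T_{|t|}=t)$. For $\beta>-1$ we have $\lambda_j\to\Lambda((0,1))$ and $\mu/\Lambda((0,1))=\psi(2\beta+3)-\psi(\beta+2)$. For $\beta=-1$ we have $\lambda_j\sim\ln j$ and $\mu=\pi^2/6$. For $\beta<-1$,
\[
\lambda_j\sim\int_0^\infty(1-e^{-ju})u^\beta\,\mathrm{d}u=|\Gamma(\beta+1)|\,j^{-\beta-1}.
\]
Summation gives the formulas for $\tail$, which is thus regularly varying with index $-\alpha$.

Lemma~\ref{lem:renewal} shows that $\E N_t(T_n)/n\to\nu(t)$ for all $t$. Summing it over $\ell=2^i\lfloor k\rfloor$, $i\ge0$, gives \eqref{eq:B1}. It also gives \eqref{eq:B2}, since the blocks with $\ell\le\sqrt n$ contribute $o(\tail(k))$ and the others $\Oh(\tail(\sqrt n))$. A binary tree $t$ has exactly $Y_K(t)+1$ pieces at level $K$. So \eqref{eq:mult} and \eqref{eq:B1} imply
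\[
0\le\nu(s)-\sum_{|u|\le K}\chi(u,s)\nu(u)=\Oh(\tail(K)),
\]
and $\nu$ is a fringe law. By Theorem~\ref{thm:fixed} the source is admissible and $h$ has the stated value.

For $\beta>-1$, the fraction of leaves in the left subtree of $T_n$ converges in law to a $\mathrm{Beta}(\beta+1,\beta+1)$ variable. So $\nu$ is balanced, and Lemma~\ref{lem:fresh} gives $\gamma_n\to1$.

By Corollary~\ref{cor:regvar}, it remains to show for $h>0$ and $k=(\log n)/h$ that
\[
\E|Z_{n,k}-\gamma_nn\tail(k)|=o(R_n).
\]
Let $L=\lfloor\sqrt n\rfloor$. By \eqref{eq:B1}, the expected number of subtrees larger than $L$, and hence of $L$-pieces, is $\Oh(n^{1-\alpha/3})$. The $L$-pieces smaller than $n^{\alpha/6}$ therefore contain $\Oh(n^{1-\alpha/6})$ leaves in expectation. The subtrees larger than $L$ and these small pieces contribute $o(R_n)$ to $\E Z_{n,k}$. Given the sizes of all pieces, the remaining pieces contribute a sum of independent variables with variance at most $Ln=o(R_n^2)$. By \eqref{eq:B2}, a piece of size $m\in[n^{\alpha/6},L]$ contributes $(\gamma_n+o(1))\,m\,\tail(k)$ in mean, uniformly in $m$. The claim follows.
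\end{proof}

\begin{example}
For $\beta=0$ we have $\tail(k)\sim2/k$, so $F_n=(2h+o(1))\,n/\log n$ for every congruence. For equality of unlabelled trees, $h=1.736\ldots$ \cite{KYS}, and $2h\ln2=2.407\ldots$ is the constant of \cite{Wagner}.

Now label the leaves by independent elements of a group, drawn from a finitely supported distribution, and evaluate each inner node as a product. Then $F_n$ counts the distinct intermediate results in a randomly bracketed product, and $h$ is the Avez entropy of the random walk. By the entropy criterion \cite{Derriennic,KV}, $F_n$ has order $n/\log n$ if and only if the walk has a non-constant bounded harmonic function.
\end{example}

\begin{example}
Let $\beta=-1$. For ordered and for unordered trees we have $\gamma_n=1$. In both cases $h>0$, because the most likely shape has exponentially small probability \cite[Section~2]{BCM}. Hence $F_n\sim6\pi^{-2}h\,n\ln\ln n/\log n$ in expectation and in probability.
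\end{example}

\begin{example}
For $\beta=-3/2$ we have $\mu=2\pi$ and $\tail(k)\sim2/\sqrt{\pi k}$. Equality of unlabelled trees has $h=2$, which recovers \cite{FSS}.

The factor $\gamma_n$ cannot be omitted here. Let a leaf be a neutral element with probability $p<1$ and a variable $x$ otherwise. Deleting the neutral leaves leaves a uniform tree, so $h=2(1-p)$. A tree of size at least $2$ is fresh if and only if both subtrees of its root contain $x$. The size of the smaller subtree converges in law, with generating function $1-\sqrt{1-z}$. Hence $\gamma_n\to\sqrt{1-p}$.
\end{example}

\section{A Source without Independence}

Let $\mathcal{U}$ be the uniform spanning tree of $\mathbb{Z}^2$, the weak limit of the uniform spanning trees of large boxes. We use two known facts.
\begin{itemize}
\item[(U1)] Almost surely $\mathcal{U}$ is a spanning tree with one end. Its law is invariant and ergodic under translations. Its entropy per vertex is $h^*=4G/(\pi\ln2)$ bits, where $G$ is Catalan's constant \cite{BP,Pemantle}.
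\item[(U2)] Let $\Vol(r)$ be the number of vertices within distance $r$ of $0$ in $\mathcal{U}$. There are $c_1,c_2>0$ such that, for all $r,z\ge1$,
\[
\Prob\big(\Vol(r)\notin(z^{-1}r^{8/5},\,zr^{8/5})\big)\le c_1\exp(-c_2z^{1/9}).
\]
This is \cite[Theorem~1.2]{BM}, combined with Lawler's estimate for loop-erased random walk \cite{Lawler}; see also \cite{BCK}.
\end{itemize}

Let the arrow $\theta(x)$ give the direction of the first edge on the path from $x$ to the end. The \emph{past} of $x$ is the finite tree, rooted at $x$, of all vertices whose arrows lead to $x$. We label each vertex by the set of directions in which it has children, order the children by direction, and pad. Two pasts then give the same element of $\T$ exactly when they are translates of each other.

The edges of $\mathcal{U}$ inside $\{1,\dots,m\}^2$ form a rooted forest, which we encode in the same way. We attach its components, in the lexicographic order of their roots, to a new padded root. This defines $T_n$ for $n=m^2+1$.

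\begin{theorem}\label{thm:ust}
This source is admissible, with $\tail(k)=\Theta(k^{-3/8})$ and $h_0=h^*$. For every $\eps\in(0,1)$, the number $F_n$ of fringe subtrees that are distinct up to translation satisfies
\[
(1-o(1))\,\tail\Big((1+\eps)\frac{\pi\ln n}{4G}\Big)\le\frac{\E F_n}n\le(1+o(1))\,\tail\Big((1-\eps)\frac{\pi\ln n}{4G}\Big).
\]
In particular $\E F_n=\Theta(n/(\log n)^{3/8})$. The same order holds for the number of fringe subtrees that are distinct as unlabelled unordered rooted trees.
\end{theorem}

The tail exponent $3/8$ itself is known; see \cite{LLS}. We derive it again because the same calculation gives (A3).

\begin{proof}
\emph{The fringe law.} Let $\nu(t)$ be the probability that the past of $0$ is $t$. To the padding leaf assign the probability that $0$ has a child. Each vertex owns one leaf, namely itself or its padding leaf. Let $S_0,S_1,\dots$ be the fringe subtrees at the ancestors of the leaf of $0$. Translation invariance gives \eqref{eq:path}. Hence $\nu$ is a fringe law and $(S_j)$ is its chain. The limit of $N_s(S_j)/|S_j|$ is translation invariant, because any two paths to the end merge. It is therefore constant by (U1), and it equals $\nu(s)$ by \eqref{eq:PK}. So $\nu$ is ergodic.

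\emph{Condition {\rm(A3)}.} Let $t_j$ be the past of the vertex reached from $0$ after $j$ arrows. It contains all vertices within distance $j$ of $0$, so $|t_j|\ge\Vol(j)$. The number $A(k)$ of indices $j$ with $|t_j|\le k$ thus satisfies $\Prob(A(k)>j)\le\Prob(\Vol(j)\le k)$. By (U2), $\|A(k)\|_2=\Oh(k^{5/8})$. For $k\ge1$ put $X=\sum_{j:|t_j|>k}1/|t_j|$. Then
\[
\|X\|_2\le\sum_{i\ge0}\frac{\|A(2^{i+1}k)\|_2}{2^ik}=\Oh(k^{-3/8}).
\]
By ($*$) we have $\tail(k)=\E X$ and
\[
\sum_t\nu(t)\frac{Y_k(t)}{|t|}=\E\sum_{i\le j,\ |t_i|>k}\frac1{|t_i||t_j|}\le\E X^2=\Oh(k^{-3/4}).
\]

For a lower bound on $\tail$, let $D(t)$ count the vertices of a past $t$ at distance between $r$ and $2r$ from its root. Translation invariance gives $\sum_{j=r}^{2r}\Prob(t_j=t)=D(t)\nu(t)$. For $r\le j\le2r$ we have $1\le D(t_j)\le\Vol(4r)$ and $|t_j|\ge\Vol(r)$. Therefore
\[
\tail(k)\ge\sum_{j=r}^{2r}\E\Big(\frac1{D(t_j)}\,;\ |t_j|>k\Big)\ge r\,\E\Big(\frac1{\Vol(4r)}\,;\ \Vol(r)>k\Big).
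\]
Take $r=\lceil Ck^{5/8}\rceil$ with a large constant $C$. By (U2) the right-hand side is $\Omega(k^{-3/8})$. This proves $\tail(k)=\Theta(k^{-3/8})$ and (A3).

\emph{Convergence and condition {\rm(A1)}.} The subtree of $T_n$ at a vertex $x$ is the past of $x$, unless that past leaves the box. If $x$ has distance $d$ from the outside, this has probability at most $\tail(d)$. Summing over $x$ gives
\[
\sum_t|\E N_t(T_n)-n\nu(t)|=\Oh(m^{13/8})=\Oh(n^{13/16}).
\]

\emph{Condition {\rm(A2)}.} The field $\theta$ and the edge set of $\mathcal{U}$ determine each other in a way that commutes with translations, so they have the same entropy per vertex. Thus the entropy $H_r$ of $\theta$ on an $r\times r$ box satisfies $H_r/r^2\to h^*$. The tree $T_n$ determines $\theta$ on its box once the positions and arrows of the component roots are known. These roots lie on the boundary, so this takes $\Oh(m)$ bits. Hence $H(T_n)\ge h^*n-o(n)$, and Lemma~\ref{lem:coding} with $V_n=\emptyset$ gives $h^*\le h_0$. It remains to prove $h_0\le h^*$.

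Fix $r$. Choose uniformly one of the $r^2$ translates of the tiling of $\mathbb{Z}^2$ by $r\times r$ boxes. Fill the tiles with independent copies of $\theta$ restricted to a box, and delete the arrow at $0$. Let $\rho(t)$ be the probability that the vertices whose arrows lead to $0$ form the tree $t$. Then $\rho(\T)\le1$.

Let $A$ be the set of vertices that own the leaves of $P_K$, and let $\partial A$ consist of those with a lattice neighbour outside $A$. Let $I(y)$ be the negative logarithm of the probability of the pattern that $\theta$ shows on the $r\times r$ box with lower left corner $y$. This variable is almost surely bounded and has mean $H_r$. Suppose that $|P_K|>1$ and translate the root of $P_K$ to $0$. The random tiles reproduce $P_K$ if they agree with $\theta$ on all tiles that meet $A$ or its neighbours. Taking the geometric mean of the resulting $r^2$ bounds, we get
\[
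-\log\rho(P_K)\le2\log r+r^{-2}\sum_{y\in A}I(y)+C_r|\partial A|
\]
for a constant $C_r$.

The sets $A$ belonging to the different vertices form a translation-invariant partition of $\mathbb{Z}^2$ into finite sets. So averaging an invariant field over the part that contains $0$ does not change its mean. Consequently,
\[
\E\Big(\frac{-\log\rho(P_K)}{|P_K|}\,;\ |P_K|>1\Big)\le\E\frac{2\log r}{|P_K|}+\frac{H_r}{r^2}+C_r\,\Prob(0\in\partial A).
\]
The paths from $0$ and from its neighbours merge, so $\Prob(0\in\partial A)\to0$ as $K\to\infty$. Now \eqref{eq:fatou} gives $h_0\le H_r/r^2$ for every $r$, and hence $h_0=h^*$. The source is therefore admissible. The bounds on $\E F_n$ follow from Theorem~\ref{thm:main} and (A1).

\emph{Isomorphism.} Isomorphic trees have equal size, so we only need to show that the entropy $h$ of this congruence is positive. Let $t$ be a spanning tree of a finite set $A\ni0$. The past of $0$ is $t$ exactly when $\mathcal{U}$ contains $t$ and a single edge leaves $A$, namely at $0$. This event depends on finitely many edges. By uniformity in large boxes, its probability is the same for all spanning trees of $A$. By Kirchhoff's formula it is positive if $A$ is a square with corner $0$.

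Choose a set $\mathcal{C}$ of three spanning trees of the $3\times3$ square, rooted at a fixed corner, with heights $4$, $6$ and $8$. They are pairwise non-isomorphic. Let $M(t)$ be the number of fringe subtrees of $t$ that lie in $\mathcal{C}$. These subtrees are disjoint. Replacing them by other members of $\mathcal{C}$ changes neither $|t|$, nor $M(t)$, nor $\nu(t)$.

Suppose that $M=M(t)\ge1$ and that we replace them by independent uniform members of $\mathcal{C}$. We claim that the result lies in any given isomorphism class with probability at most $6^{(M-1)/2}3^{-M}$. This is clear for $t\in\mathcal{C}$. Otherwise, $d\le3$ subtrees of the root are random. The given class determines the multiset of their classes, and these can be assigned to them in at most $d!\le6^{(d-1)/2}$ ways. The claim follows by induction.

Put $\delta=\nu(\mathcal{C})/2>0$. By the claim, the trees of size $k$ with $M(t)\ge\delta k$ in any one class have mass at most $2(\sqrt6/3)^{\delta k}$. Suppose that $h<h'<\delta\log(3/\sqrt6)$. By ergodicity and \eqref{eq:J}, almost surely all but finitely many states of the chain satisfy $M(t)\ge\delta|t|$ and $J(t)\le h'|t|$. By ($*$) and Lemma~\ref{lem:q}, the chain visits such a tree of size $k$ with probability at most $2k\,2^{h'k}(\sqrt6/3)^{\delta k}$. This is summable, a contradiction. Hence $h>0$.
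\end{proof}

\section{Conclusion and Open Problems}

For an admissible source, the size of the minimal DAG modulo any congruence is governed by three quantities: the tail of the fringe law, the entropy of the congruence, and the proportion of fresh subtrees. The last one drops out if the congruence preserves size or the source is balanced.

When $h=0$ we only prove $\E F_n=o(R_n)$, under the hypotheses of Corollary~\ref{cor:regvar}, and the true order is open. It would be interesting to decide when equality of arithmetic expressions as polynomials has positive entropy. For uniform binary trees, we do not know for which congruences $\gamma_n$ converges. For the uniform spanning tree, an asymptotic formula for $\tail(k)$ would turn Theorem~\ref{thm:ust} into one for $\E F_n$. Finally, the depth-centric sources of \cite{ZYK} produce trees of random size and are not treated here.

\end{document}
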